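\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,mathabx}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{statement}[proposition]{Statement}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}[proposition]{Question}

\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\I{{\mathcal I}}
\def\K{{\mathcal K}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\Q{{\mathcal Q}}
\def\V{{\mathcal V}}
\def\Z{{\mathcal Z}}
\def\cO{{\mathcal O}}
\def\PP{{\mathbb P}}
\def\kk{{\mathbf k}}
\def\dA{{\mathscr A}}
\def\dC{{\mathscr C}}
\def\dN{{\mathscr N}}
\def\dHom{\mathsf{Hom}}
\def\Spec{\operatorname{Spec}}
\def\gdim{\operatorname{gdim}}
\newcommand{\prf}{\mathscr{P}\!\mathit{erf}\,}
\newcommand{\glue}[1]{\underset{#1}{\oright}}

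\title[Dimensions of geometric realizations]{Gluing of DG categories and\\ dimensions of geometric realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Orlov, the gluing of the categories of perfect complexes on two smooth projective schemes
via a perfect bimodule is an admissible subcategory on a third smooth projective scheme.
In this paper we find, up to an additive constant, how large this scheme has to be.
Let $d_1$ and $d_2$ be the dimensions of the two given schemes.
We show that in characteristic $0$ every such gluing is realized on a smooth projective rational variety of dimension $d_1+d_2+4,$
and that for all $d_1, d_2$ there is a gluing with no realization in dimension less than $d_1+d_2+1.$
When the bimodule is a vector bundle, dimension $d_1+d_2+3$ is enough, and this constant cannot be lowered.
We also obtain a linear bound over any infinite field.
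\end{abstract}

\maketitle

\section*{Introduction}

A smooth and proper noncommutative scheme is called geometric if it is quasi-equivalent to an admissible subcategory
of the DG category $\prf V$ of perfect complexes on a smooth projective scheme $V.$
Such a realization is far from unique. We call the least possible dimension of $V$ the {\em geometric dimension} of the noncommutative scheme.

The basic way to produce new noncommutative schemes is gluing. Two smooth projective schemes $X_1, X_2$
and a perfect complex $\E^{\cdot}$ on $X_1\times X_2$ determine a DG category $\prf X_1\glue{\E^{\cdot}}\prf X_2.$
It has a semi-orthogonal decomposition into $\prf X_1$ and $\prf X_2,$ and $\E^{\cdot}$ describes the morphisms between the two parts.
Orlov proved that this category is always geometric \cite[Th.~4.11]{O1} (see also the survey \cite{O2}).
He writes $\E^{\cdot}$ as the direct image of a line bundle on a tower $Z$ of projective bundles, and then blows up a projective space
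along two subvarieties that meet in $Z.$ The dimension of the resulting variety grows with the length of $\E^{\cdot}$ and with the ranks of its terms.
It is unbounded even when $X_1$ and $X_2$ are points.

Some restrictions on realizations are known. Olander showed that $\prf X$ has no realization in dimension less than $\dim X$ \cite{Ol2}.
Belmans and Raedschelders found quivers that cannot be realized on surfaces \cite{BR}.
The behaviour of the Rouquier dimension under gluing is studied in \cite{KP}.
We know of no published upper bound for the geometric dimension of a gluing in terms of $d_i=\dim X_i.$

Our aim is to give such a bound and to show that it is optimal up to an additive constant.
Let the base field have characteristic $0.$ We prove that for every $\E^{\cdot}$ the gluing is admissible in $\prf V$
for a smooth projective rational variety $V$ with
\[
\dim V=d_1+d_2+4,
\]
and that $d_1+d_2+3$ suffices if $\E^{\cdot}$ is a vector bundle (Theorem \ref{main}).
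Consequently, the geometric dimension of a proper gluing of $n$ geometric noncommutative schemes exceeds the sum of their geometric dimensions
by at most $4(n-1)$ (Corollary \ref{many}).
Over an infinite field of any characteristic we get a weaker bound, which is still linear in $d_1+d_2$ (Proposition \ref{charp}).

In the other direction, for all $d_1, d_2$ we construct a gluing of geometric dimension at least $d_1+d_2+1$ (Theorem \ref{lower}).
It follows from \cite{BR} that the bound for vector bundles is attained when $d_1=d_2=0.$
Thus the least $c$ for which dimension $d_1+d_2+c$ always suffices is $3$ for vector bundles, and is either $3$ or $4$ for arbitrary complexes.
We do not decide between these two values.

From \cite{O1} we take the idea of encoding the bimodule by a line bundle on the intersection $Z$ of two centers of blowups.
The new point is that $Z$ can be made small if it is allowed to have normal crossings.
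In Section \ref{sheaves} we show that a complex of any length is encoded by one sheaf on the product with a chain of projective lines.
This uses the spherical twists of Seidel and Thomas \cite{ST} and was suggested by the description of objects by plane curves in \cite{KS}.
The sheaf is then written as the direct image of a line bundle from a scheme of the same dimension, by a variant of the spectral cover construction (cf.~\cite{BNR}).
In Section \ref{realizations} we build $V$ of dimension $\dim Z+3.$
Section \ref{lower_bounds} contains the lower bounds. They rely on the method of Rouquier and Olander \cite{Ro, Ol1, Ol2}.

\section{Preliminaries on gluing, normal crossings, and blowups}

\subsection{Gluing and geometric dimension}

Unless stated otherwise, the base field $\kk$ has characteristic $0.$ Smooth projective schemes need not be connected.
Direct images, inverse images, and tensor products of complexes are derived, and $\dHom$ denotes the complex of morphisms.

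For the gluing of DG categories via a bimodule we refer to \cite[\S 3.2]{O1}. The category $\prf X_1\glue{\E^{\cdot}}\prf X_2$ is the gluing via
\[
\dHom_{X_1\times X_2}(\mathrm{pr}_1^*A,\; \mathrm{pr}_2^*B\otimes\E^{\cdot}),\qquad A\in\prf X_1,\; B\in\prf X_2.
\]
By To\"en's theorem, every perfect bimodule has this form when the $X_i$ are smooth and projective \cite[Th.~4.1]{O1}.

\begin{definition}
A DG category $\dC$ is {\em realized} on a smooth projective scheme $V$ if there is a quasi-functor $\dC\to\prf V$ that is fully faithful on homotopy categories.
The least dimension of such a $V$ is denoted by $\gdim\dC.$
\end{definition}

If $\dC$ is pretriangulated, idempotent complete, smooth, and proper, then its image is admissible \cite[\S 3.3]{O1}.
This applies to $\prf X_1\glue{\E^{\cdot}}\prf X_2.$ Gluings are recognized as follows.

\begin{statement}\cite[Prop.~3.8, 3.11]{O1}\label{recognize}
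Let $\Phi_i:\dA_i\to\prf V,$ $i=1,2,$ be fully faithful quasi-functors from pretriangulated DG categories, and let $\dHom(\Phi_2B,\Phi_1A)$ be acyclic for all $A,B.$
Then the gluing of $\dA_1$ and $\dA_2$ via any bimodule quasi-isomorphic to $\dHom(\Phi_1A,\Phi_2B)$ is realized on $V.$
\end{statement}

All identifications of bimodules below are composed of adjunction, base change, and projection formula morphisms. Hence they hold on the DG level.

\subsection{Normal crossing schemes}

An {\em snc scheme} of dimension $n$ is a reduced scheme of finite type with smooth irreducible components,
whose complete local rings at $\overline{\kk}$-points have the form $\overline{\kk}[[x_0,\dots,x_n]]/(x_0\cdots x_s).$
Its {\em strata} are the irreducible components of the intersections of one or more of its components.

\begin{definition}
An open subset of an snc scheme is {\em full} if it meets every stratum.
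A morphism of projective snc schemes is a {\em modification} if it restricts to an isomorphism between full open subsets.
It is {\em almost \'etale} if it is \'etale on a full open subset of the source.
\end{definition}

An almost \'etale morphism maps every stratum onto a stratum of the same dimension.

\begin{lemma}\label{modification}
If $\varphi:Z'\to Z$ is a modification, then $\varphi_*\cO_{Z'}\cong\cO_Z.$ In particular, $\varphi^*$ is fully faithful on perfect complexes.
\end{lemma}
\begin{proof}
The components of $Z'$ and $Z$ correspond to each other, and $\varphi$ induces proper birational morphisms between their intersections.
These intersections are smooth, so the assertion holds for them. It remains to compare the resolution
$0\to\cO_Z\to\bigoplus\cO_{Z_i}\to\bigoplus\cO_{Z_i\cap Z_j}\to\cdots$ with the same resolution on $Z'.$
\end{proof}

The next lemma is a relative form of generic projection.

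\begin{lemma}\label{projection}
Let $q:Z\to X$ be a morphism of projective schemes and let $\Pi\subset Z$ be a finite set of closed points.
Suppose that for every $z\in\Pi$ the fiber through $z$ has dimension less than $r,$ and its tangent space at $z$ has dimension at most $r.$
Then a neighborhood of $\Pi$ admits a locally closed embedding into $X\times\PP^r$ over $X.$
\end{lemma}
\begin{proof}
Let $s_0,\dots,s_r$ be general forms of large degree on $Z,$ and let $z$ be a geometric point of $\Pi.$
Then $s_0(z)\ne0,$ and the $r$ forms $s_i-(s_i/s_0)(z)s_0$ are general among the forms vanishing at $z.$
By our assumptions they cut out the reduced point $z$ on the fiber through $z.$
In particular, the $s_i$ have no common zero on this fiber.
After shrinking $X$ around $q(\Pi)$ we obtain a proper morphism $Z\to X\times\PP^r$ whose fiber through each $z$ is a reduced point.
It is a closed embedding over a neighborhood of the image of $\Pi.$
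Since $\kk$ is infinite, the forms can be chosen over $\kk.$
\end{proof}

We use resolution of singularities in the following form \cite{Sz, BDMV}: a reduced divisor on a smooth variety
can be transformed into an snc divisor by blowups with smooth centers that do not change the open set where it is already snc.

\begin{lemma}\label{compactification}
Let $D^{\circ}$ be an affine snc scheme of dimension $n.$ Let $\varphi_a:\Gamma_a^{\circ}\to N_a$ be finitely many morphisms
from reduced unions of strata of $D^{\circ}$ to projective schemes, and let $\L_a$ be line bundles on $N_a.$
Then there are a smooth projective rational variety $H$ of dimension $n+1,$ an snc divisor $D\subset H,$
and an isomorphism between full open subsets of $D$ and $D^{\circ},$ such that each $\varphi_a$ extends to the corresponding union of strata $\Gamma_a\subset D$
and $\varphi_a^*\L_a$ extends to a line bundle on $H.$
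\end{lemma}
\begin{proof}
A line bundle is a difference of two very ample ones. Repeating each $\varphi_a$ twice, we may assume that $N_a$ lies in a projective space and $\L_a=\cO(1).$
Choose a closed point on every stratum and apply Lemma \ref{projection} to a projective closure of $D^{\circ},$ with $X=\Spec\kk.$
After shrinking $D^{\circ}$ around the chosen points, it becomes a closed subscheme of the complement $\Omega$ to a hypersurface in $\PP^{n+1},$
and each $\varphi_a$ takes values in a standard affine chart. Lifting the coordinates, we extend $\varphi_a$ to a morphism from $\Omega$ to the projective space.

Blowups with smooth centers outside $\Omega$ give a variety $H$ on which all these maps are regular and the closure $D$ of $D^{\circ}$ is snc.
If a stratum of $D$ does not meet $\Omega,$ we blow it up. The strict transform of $D$ is snc, and its strata are the strict transforms of the strata not contained in the center.
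So after finitely many steps all strata meet $\Omega.$
The closure $\Gamma_a$ of $\Gamma_a^{\circ}$ is mapped to $N_a,$ and the pullback of $\cO(1)$ is defined on all of $H.$
\end{proof}

\subsection{Iterated blowups}\label{blowups}

Let $M$ be a smooth projective scheme and $Y\subset M$ a smooth divisor. Let $D=D_1+\dots+D_s$ be an snc divisor on $Y,$ where the $D_j$ are smooth, possibly disconnected.
We blow up $M$ along $D_1.$ The strict transform of $Y$ is isomorphic to $Y,$ and we blow up the copy of $D_2$ lying on it, and so on.
The result $\pi:U\to M$ is called the {\em iterated blowup} along $D.$
Let $\Sigma_j\subset U$ be the total transform of the $j$-th exceptional divisor. Put $\Sigma=\sum\Sigma_j,$ and write $D_{\le j},$ $\Sigma_{\le j}$ for the partial sums.
The strict transform $Y'\cong Y$ satisfies $\pi^*Y=Y'+\Sigma$ and $\Sigma|_{Y'}=D.$

\begin{lemma}\label{iterated}
Let $I_j\subset\cO_M$ be the ideal of $D_{\le j},$ where $0\le j\le s.$
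\begin{enumerate}
\item[1)] $I_j\cO_U=\cO(-\Sigma_{\le j}),$\; $\pi_*\cO(-\Sigma_{\le j})=I_j,$\; and\; $\pi_*\cO(\Sigma-\Sigma_{\le j})=\cO_M.$
\item[2)] The induced morphism $p:\Sigma\to D$ satisfies $p_*\cO_{\Sigma}=\cO_D$ and $p_*\cO_{\Sigma}(\Sigma)=0.$
\item[3)] The divisor $\Sigma$ is snc, $p$ is smooth on a full open subset, and $p$ gives a bijection on strata.
Let $j$ be the largest index such that $D_j$ contains a given stratum of $D.$ Then the stratum of $\Sigma$ over it is generically a $\PP^1$-bundle,
and the degree of $\cO(-\Sigma_{\le l})$ on its general fiber is $1$ for $l\ge j$ and $0$ for $l<j.$
\end{enumerate}
\end{lemma}
\begin{proof}
For one blowup of a smooth center of codimension $2$ with exceptional divisor $E,$ both $\cO$ and $\cO(E)$ have direct image $\cO.$
By the projection formula this gives the last equality in 1) and reduces the other two to the case $j=s.$
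Consider the exact sequence
\[
0\to\pi^*\cO(-Y)\to\cO(-\Sigma)\to\cO_{Y'}(-D)\to0.
\]
It shows that $\pi_*\cO(-\Sigma)$ is an ideal containing $\cO(-Y)$ with quotient $\cO_Y(-D),$ i.e. it equals $I_s.$
The same sequence shows that $I_s$ generates $\cO(-\Sigma).$
To get 2), apply $\pi_*$ to the inclusions $\cO(-\Sigma)\subset\cO\subset\cO(\Sigma).$

Choose local coordinates on $M$ in which $Y=\{t=0\}$ and $D_i=\{t=x_i=0\}$ for those $D_i$ that pass through a given point.
After $j$ steps the coordinates near the strict transform of $Y$ are the $x_i$ and $t'=t/\prod_{i\le j}x_i.$
The exceptional divisors are $\{x_i=0\},$ and the next center $\{t'=x_{j+1}=0\}$ is transversal to all their intersections.
Hence $\Sigma$ is snc. Moreover, if $j=\max J,$ then after $j$ steps $\bigcap_{i\in J}\Sigma_i$ is the part of the $j$-th exceptional $\PP^1$-bundle
over $\bigcap_{i\in J}D_i,$ and later steps do not touch its general fiber. This gives the bijection and the degrees.
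Near $Y'$ the morphism $p$ is $(x,t')\mapsto x,$ so it is smooth there. Finally, $Y'$ meets every stratum.
\end{proof}

\section{Perfect complexes, sheaves, and line bundles}\label{sheaves}

\subsection{An exceptional object on a chain of lines}\label{chain}

In this subsection and the next one the field is arbitrary. Fix $n\ge2.$
Blow up a $\kk$-point on a fiber of $\PP^1\times\PP^1\to\PP^1,$ then a $\kk$-point of the exceptional curve that is smooth on the new fiber, and so on.
We obtain a rational surface $S\to\PP^1$ with a reduced fiber
\[
T=C_{-n-1}+C_{-n}+\dots+C_{n+1},
\]
which is a chain of projective lines with $C_i^2=-2$ for $|i|\le n.$
A line bundle on a subchain is determined by its degrees on the components. By construction of $S,$ it extends to $S.$

For $-n\le l\le r\le n$ let $R[l,r]$ be the line bundle on $C_l+\dots+C_r$ of degree $-1$ on $C_r$ and of degree $0$ on the other components.
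Define $L[l,r]$ in the same way, with degree $-1$ on $C_l.$ Put $\sigma_i=R[i,i]=L[i,i].$ For $l\le m<r$ restriction gives exact sequences
\begin{equation}\label{arcs}
\begin{gathered}
0\to R[l,m]\to R[l,r]\to R[m+1,r]\to0,\\
0\to L[m+1,r]\to L[l,r]\to L[l,m]\to0.
\end{gathered}
\end{equation}
For $0\le j<n$ we set $P_j=R[-j-1,j]$ and $Q_j=L[-j,j+1].$

\begin{proposition}\label{spiral}
There is an exceptional object $e\in\prf S$ such that $e|_T$ is exceptional on $T,$ the functor $\Theta=\dHom_S(e,-)$ annihilates $\cO_T$ and all $P_j, Q_j,$
and $\Theta(\sigma_0)$ has one-dimensional cohomology.
\end{proposition}
\begin{proof}
The sheaves $\sigma_i$ form a chain of spherical objects. By \cite{ST} the twists $\tau_i,$ defined by the triangles
\[
\dHom(\sigma_i,F)\otimes\sigma_i\to F\to\tau_iF,
\]
are autoequivalences that satisfy the braid relations, and $\tau_i\sigma_i=\sigma_i[-1].$ We need two computations.

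First, $\dHom(\sigma_{r+1},R[l,r])\cong\kk[-1],$ because the supports meet transversally at one point. So $\tau_{r+1}R[l,r]$ is the nontrivial extension. Thus, using symmetry,
\begin{equation}\label{grow}
\tau_{r+1}R[l,r]\cong R[l,r+1],\qquad \tau_{l-1}L[l,r]\cong L[l-1,r].
\end{equation}

Second, $\tau_i$ fixes any line bundle on a subchain $J\supset C_{i-1}+C_i+C_{i+1}$ that has degree $0$ on $C_i.$
Indeed, such a sheaf has a resolution $\M(-J)\to\M$ by line bundles on $S$ of degree $0$ on $C_i,$ and these are orthogonal to $\sigma_i.$
In particular, all $\tau_i$ fix $\cO_T,$ and $\tau_i$ fixes $P_j$ and $Q_j$ when $|i|<j.$

Let $\Delta_j$ be the half twist in the braid group generated by $\tau_{-j},\dots,\tau_j,$
i.e. the product of twists along any reduced word for the longest permutation.
For $|i|\le j$ we have $\Delta_j\tau_i\cong\tau_{-i}\Delta_j.$ Hence $F=\Delta_j\sigma_i$ satisfies $\tau_{-i}F\cong F[-1].$
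There are no nonzero morphisms $F\to F[-1],$ so the indecomposable object $F$ is a direct summand of $\dHom(\sigma_{-i},F)\otimes\sigma_{-i}.$
Therefore $\Delta_j\sigma_i$ is a shift of $\sigma_{-i}.$

We can also write $\Delta_j=\tau_j\tau_{j-1}\cdots\tau_{-j}\Delta',$ where $\Delta'$ is a word in $\tau_{-j+1},\dots,\tau_j.$
The functor $\Delta'$ fixes $\sigma_{-j-1},$ and (\ref{grow}) gives $\Delta_j\sigma_{-j-1}\cong P_j.$ By symmetry, $\Delta_j\sigma_{j+1}\cong Q_j.$

Put $\beta=\Delta_0\Delta_1\cdots\Delta_{n-1}.$ It follows that, up to shifts, $\beta$ fixes $\sigma_0$ and $\cO_T$
and sends the unordered pair $\{\sigma_{-j-1},\sigma_{j+1}\}$ to $\{P_j,Q_j\}.$
Take a line bundle $\M$ on $S$ of degree $1$ on $C_0$ and of degree $0$ on the other components of $T,$ and set $e=\beta(\M).$
This object is exceptional. The assertions about $\Theta$ hold because $\dHom(\M,-)$ annihilates $\cO_T$ and all $\sigma_i$ with $i\ne0,$
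while $\dHom(\M,\sigma_0)\cong\kk[-1].$

Finally, $\sigma_i(-T)\cong\sigma_i$ implies $e(-T)\cong\beta(\M(-T)).$ So $\dHom(e,e(-T))$ computes the cohomology of $\cO_S(-T),$ which is zero.
Hence $\dHom_T(e|_T,e|_T)\cong\dHom_S(e,e)\cong\kk.$
\end{proof}

For $1\le j\le n$ define sheaves on $T$ by
\[
(G_j,F_j)=
\begin{cases}
(R[-j,j],\; L[-j+2,j]) & \text{for even } j,\\
(L[-j,j],\; R[-j,j-2]) & \text{for odd } j.
\end{cases}
\]
For $j\ge2$ their supports contain $C_0.$

\begin{lemma}\label{zigzag}
There are morphisms $u_j:G_j\to F_j$ for $2\le j\le n$ and classes $v_j:G_j\to F_{j+1}[1]$ of locally split extensions on $T$ for $1\le j<n,$
such that $\Theta(u_j)$ and $\Theta(v_j)$ are isomorphisms. After a shift of $e$ we have $\Theta(G_j)\cong\Theta(F_j)\cong\kk[-j]$ for $2\le j\le n.$
\end{lemma}
\begin{proof}
We treat even $j;$ the odd case is its mirror image. Let $u_j$ be the composition
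$R[-j,j]\twoheadrightarrow\sigma_j\hookrightarrow L[-j+2,j].$
By (\ref{arcs}) its kernel is $P_{j-1}$ and its cokernel is $Q_{j-2}.$ Both are annihilated by $\Theta.$

The inclusion $F_{j+1}=R[-j-1,j-1]\subset P_j,$ taken modulo the subsheaf $\sigma_{-j-1},$ is the inclusion $P_{j-1}\subset G_j.$ This gives an exact sequence
\[
0\to F_{j+1}\to P_j\oplus P_{j-1}\to G_j\to0,
\]
and we let $v_j$ be its class. The middle term is annihilated by $\Theta.$
The map $F_{j+1}\to P_j$ is an isomorphism outside $C_j,$ and $F_{j+1}\to P_{j-1}$ is an isomorphism outside $C_{-j-1}.$
These curves are disjoint, so the sequence splits locally.

Finally, the sequences $0\to Q_0\to G_1\to\sigma_{-1}\to0$ and $0\to\sigma_{-1}\to P_0\to\sigma_0\to0$ show that $\Theta(G_1)$ has one-dimensional cohomology.
The last assertion follows.
\end{proof}

\subsection{From complexes to sheaves}

\begin{definition}
Let $D=D_1+\dots+D_s$ be an snc divisor as in Section \ref{blowups}. A coherent sheaf on $D$ is {\em nested} if it is locally isomorphic to a direct sum of sheaves of the form $\cO_{D_{\le j}}.$
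\end{definition}

Let $W$ be a smooth projective scheme of pure dimension. We regard $W\times T\subset W\times S$ as the sum of the divisors $W\times C_i,$ taken in the order $i=0,1,-1,2,-2,\dots$
Then a vector bundle on $W\times J$ is nested for every subchain $J\supset C_0.$ For a coherent sheaf $\G$ on $W\times T$ put
\[
\Theta_W(\G)=\mathrm{pr}_{W*}\bigl(\G\otimes\mathrm{pr}_T^*(e|_T)^{\vee}\bigr).
\]
There is a functorial isomorphism $\Theta_W(\K\boxtimes F)\cong\K\otimes\Theta(F).$

\begin{proposition}\label{fold}
Let $(\E^{\cdot},\partial)$ be a complex of vector bundles on $W$ concentrated in degrees $2,\dots,n.$
Let $\K^j\subset\E^j$ be coherent subsheaves with $\partial\E^{j-1}\subset\K^j$ and $\partial\K^j=0.$
Then there is a coherent sheaf $\G$ on $W\times T,$ with support $W\times T,$ such that $\Theta_W(\G)\cong\E^{\cdot}.$
If the $\K^j$ are subbundles, then $\G$ can be chosen nested.
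\end{proposition}
\begin{proof}
Put $\Q^j=\E^j/\K^j.$ Let $\xi_j:\Q^j\to\K^j[1]$ be the extension class, and let $\delta_j:\Q^j\to\K^{j+1}$ be induced by $\partial.$
The complexes $\K^{\cdot}$ and $\Q^{\cdot}$ have zero differentials, and there is an exact triangle
\begin{equation}\label{triangle}
\bigoplus\K^j[-j]\to\E^{\cdot}\to\bigoplus\Q^j[-j]\to\bigoplus\K^j[1-j].
\end{equation}
The cone $\K^{\cdot}[1]\oplus\E^{\cdot}$ of the first arrow is isomorphic to the direct sum of the two-term complexes $\K^j\to\E^j,$
via $y\mapsto(y,0)$ on $\K^j$ and $x\mapsto(-\partial x,x)$ on $\E^j.$
Therefore the only components of the last arrow in (\ref{triangle}) are $\pm\xi_j$ and $\pm\delta_j.$

Define a sheaf $\G_0$ on $W\times T$ as the extension
\[
0\to\bigoplus\K^j\boxtimes F_j\to\G_0\to\bigoplus\Q^j\boxtimes G_j\to0
\]
with class $\sum\xi_j\boxtimes u_j+\sum\delta_j\boxtimes v_j.$
By Lemma \ref{zigzag}, applying $\Theta_W$ gives a triangle of the same shape as (\ref{triangle}), in which the $\xi_j$ and $\delta_j$ are multiplied by nonzero scalars.
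These maps connect the summands in a chain $\K^2,\Q^2,\K^3,\Q^3,\dots,$ so the scalars can be removed by rescaling the summands one after another.
Hence $\Theta_W(\G_0)\cong\E^{\cdot}.$ Since $\Theta(\cO_T)=0,$ we can take $\G=\G_0\oplus\cO_{W\times T}.$

If the $\K^j$ are subbundles, then the $\xi_j$ vanish locally, as do the $v_j.$ So the extension splits locally, and $\G$ is nested.
\end{proof}

\subsection{From nested sheaves to line bundles}

We return to characteristic $0.$

\begin{proposition}\label{cover}
Let $D$ be an snc divisor on a smooth projective scheme $Y$ of pure dimension, and let $\G$ be a nested sheaf with support $D.$
Then there are a projective snc scheme $Z,$ an almost \'etale morphism $f:Z\to D,$ and a line bundle $\L$ on $Z$ such that $f_*\L\cong\G.$
\end{proposition}
\begin{proof}
Embed $Y$ in $M=Y\times\PP^1$ as a fiber. Let $\pi:U\to M$ be the iterated blowup along $D,$ with the notation of Lemma \ref{iterated}.

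First we replace $\G$ by a vector bundle on $\Sigma.$
Choose a surjection $\V\to\G$ from a vector bundle of rank $r$ on $M,$ and let $\I$ be its kernel.
Locally we can lift the generators of the summands of $\G$ to part of a basis of $\V$ and choose the remaining basis vectors in $\I.$
So the inclusion $\I\subset\V$ is locally a direct sum of inclusions $I_j\subset\cO_M.$
Let $\F\subset\pi^*\V$ be the subsheaf generated by $\I.$ By part 1) of Lemma \ref{iterated} it is, locally over $M,$ a direct sum of line bundles $\cO(-\Sigma_{\le j}),$ and
\[
\F\subset\pi^*\V\subset\F(\Sigma),\qquad \pi_*\F=\I,\qquad \pi_*\F(\Sigma)=\V.
\]
It follows that $p_*(\F(\Sigma)|_{\Sigma})\cong\G.$

Take a line bundle $\A$ on $D$ so ample that $\F|_{\Sigma}\otimes p^*\A$ is globally generated. This is possible because $\F$ is generated by $\I.$
Let $\rho:\PP\to\Sigma$ be the bundle of rank one quotients of $\F|_{\Sigma},$ and let $\Gamma$ be the affine space of $r$-tuples of sections of
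the globally generated line bundle $\cO(1)\otimes\rho^*p^*\A.$
By Bertini's theorem the zero scheme $Z\subset\PP$ of a general element of $\Gamma$ is transversal to all strata.
So it is an snc scheme of dimension $\dim D,$ and its strata are the components of its intersections with the strata of $\PP.$
In the Koszul resolution of $\cO_Z(1)$ the terms involving $\cO(-1),\dots,\cO(1-r)$ are annihilated by $\rho_*.$
For $\L=\cO_Z(1)\otimes\rho^*\cO_{\Sigma}(\Sigma)$ we get an exact triangle
\[
p^*\A^{-1}(\Sigma)^{\oplus r}\to\F(\Sigma)|_{\Sigma}\to\rho_*\L.
\]
The first term is annihilated by $p_*.$ Thus $f=p\rho|_Z$ satisfies $f_*\L\cong\G.$

It remains to check that $f$ is almost \'etale. The universal zero scheme $\Z\subset\Gamma\times\PP$ is a vector bundle over $\PP.$
Hence the morphism $\Z\to\Gamma\times D$ maps each stratum of $\Z$ into a stratum of $\Gamma\times D$ of the same dimension.
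Since the support of $\G$ is all of $D,$ part 3) of Lemma \ref{iterated} shows that $\F$ has positive degree on the general fiber $\PP^1$ of each stratum of $\Sigma.$
Any $r$ sections of $\F$ on such a fiber are linearly dependent at some point. So the maps of strata are dominant, and hence generically \'etale.

Near a general point of a stratum of $\Z,$ both $\Z$ and $\Gamma\times D$ are smooth over $D,$ and their fibers over $D$ through this point and its image
are the fibers of the corresponding strata. Therefore $\Z\to\Gamma\times D$ is \'etale at this point.
Thus the non-\'etale locus meets each stratum of $\Z$ in a subset of smaller dimension.
The same then holds on the general fiber over $\Gamma,$ and $f$ is almost \'etale.
\end{proof}

\section{Realizations of gluings in small dimension}\label{realizations}

\subsection{Gluing along a normal crossing correspondence}

The following proposition is a version of the two-step blowup of \cite[\S 4.3]{O1}, with centers that are singular and have codimension $2.$

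\begin{proposition}\label{two_divisors}
Let $D'+D''$ be an snc divisor on a smooth projective variety $H,$ let $Z'=D'\cap D'',$ and let $\L$ be a line bundle on $H.$
Then the gluing of $\prf D'$ and $\prf D''$ via the bimodule $\dHom_{Z'}(A|_{Z'},\,B|_{Z'}\otimes\L)$
is realized on a variety $V$ obtained from $H\times\PP^1$ by blowups with smooth centers.
\end{proposition}
\begin{proof}
Consider first any iterated blowup $\pi:U\to M$ along $D,$ and let $j:\Sigma\to U$ be the inclusion. For $A\in\prf D$ put $\Phi_D(A)=j_*(p^*A(\Sigma)).$
For a perfect complex $K$ on $\Sigma$ there is a triangle $K(-\Sigma)[1]\to j^*j_*K\to K.$
Together with part 2) of Lemma \ref{iterated} it shows that $\Phi_D$ is fully faithful.
The same part gives $\pi_*\Phi_D=0.$ The right adjoint of $j_*$ is $j^*(-)(\Sigma)[-1].$ So for $F\in\prf M$ we have
\begin{equation}\label{homs}
\dHom(\pi^*F,\Phi_DA)\cong0,\qquad \dHom(\Phi_DA,\pi^*F)\cong\dHom_D(A,F|_D)[-1].
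\end{equation}

Now let $M$ be the iterated blowup of $H\times\PP^1$ along $D''\subset H\times\{0\}.$ The strict transform of $H\times\{0\}$ is a copy of $H,$
and we let $\pi:V\to M$ be the iterated blowup along the copy of $D'$ on it. Define fully faithful quasi-functors
\[
\Phi_1(A)=\Phi_{D'}(A),\qquad \Phi_2(B)=\pi^*\Phi_{D''}\bigl(B\otimes\L(-D'')\bigr)[1].
\]
The exceptional divisor of $M$ cuts out the Cartier divisor $D''$ on $H,$ and hence the Cartier divisor $Z'$ on $D'.$
By base change, the restriction of $\Phi_{D''}(B\otimes\L(-D''))$ to $D'$ is the direct image of $B|_{Z'}\otimes\L.$
By (\ref{homs}) the complex $\dHom(\Phi_2B,\Phi_1A)$ is acyclic, and $\dHom(\Phi_1A,\Phi_2B)$ is the required bimodule.
It remains to apply Statement \ref{recognize}.
\end{proof}

\begin{proposition}\label{correspondence}
Let $X_1, X_2$ be smooth projective schemes of pure dimensions $d_1,d_2,$ and let $T$ be a point or a chain of projective lines.
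Let $(q_1,q_2):Z\to(X_1\times T)\times X_2$ be an almost \'etale morphism and let $\L$ be a line bundle on $Z.$
Then the gluing of $\prf(X_1\times T)$ and $\prf X_2$ via $\dHom_Z(q_1^*A,\,q_2^*B\otimes\L)$
is realized on a smooth projective rational variety of dimension $d_1+d_2+\dim T+3.$
\end{proposition}
\begin{proof}
Put $m=d_1+d_2+\dim T$ and consider the following snc schemes of dimension $m+1:$
\[
Y_1=X_1\times T\times\PP^{d_2+1},\qquad Y_2=X_2\times\PP^{m-d_2+1}.
\]
Let $\Pi\subset Z$ consist of one general closed point on each stratum.
Every stratum of $Z$ dominates a component of $X_2,$ so the fibers of $q_2$ through $\Pi$ have dimension at most $m-d_2.$
Every stratum also dominates a stratum of $X_1\times T,$ and no component of $Z$ lies over a node of $T.$ So the fibers of $q_1$ through $\Pi$ have dimension at most $d_2.$
At the points of $\Pi$ the fibers of $q_1$ are \'etale over $X_2,$ and the fibers of $q_2$ are \'etale over $X_1\times T.$
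Their tangent spaces therefore have dimension at most $d_2$ and $m-d_2+1,$ respectively.
By Lemma \ref{projection} a neighborhood $Z^{\circ}$ of $\Pi$ in the \'etale locus embeds into $Y_1$ over $X_1\times T$ and into $Y_2$ over $X_2.$

The closure of $Z^{\circ}$ contains no stratum of $Y_i.$ So there are full affine open subsets $Y_i^{\circ}\subset Y_i$ that contain $\Pi$ and in which $Z^{\circ}\cap Y_i^{\circ}$ is closed.
Passing to principal open subsets and shrinking $Z^{\circ},$ we may assume that both intersections are equal to $Z^{\circ}.$
Glue $Y_1^{\circ}$ and $Y_2^{\circ}$ along $Z^{\circ}:$
\[
D^{\circ}=\Spec\bigl(\cO(Y_1^{\circ})\times_{\cO(Z^{\circ})}\cO(Y_2^{\circ})\bigr).
\]
This scheme is snc. Indeed, at a geometric point of $Z^{\circ}$ the complete local rings of $Y_2$ and $Z$ can be written as
$R=\overline{\kk}[[x_0,\dots,x_m]]$ and $R/(g),$ where $g=x_0$ or $g=x_0x_1.$
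Both $Z^{\circ}$ and $Y_1$ are smooth over $T,$ so the complete local ring of $Y_1$ is $(R/(g))[[t]],$ with $Z^{\circ}$ given by $t=0.$
The fiber product of these rings is $R[[t]]/(tg).$

Apply Lemma \ref{compactification} to $D^{\circ},$ the inclusions $Y_i^{\circ}\to Y_i$ and $Z^{\circ}\to Z,$ and the line bundle $\L.$
We obtain a rational variety $H$ of dimension $m+2,$ an snc divisor $D'+D''$ on it, and modifications
\[
D'\to Y_1,\qquad D''\to Y_2,\qquad Z'=D'\cap D''\to Z,
\]
such that the pullback of $\L$ to $Z'$ extends to $H.$
The two resulting maps from $Z'$ to $X_1\times T$ agree on a dense open subset, so they coincide. The same is true for the two maps to $X_2.$
By Lemma \ref{modification} the pullback functors $\prf(X_1\times T)\to\prf D'$ and $\prf X_2\to\prf D''$ are fully faithful,
and the bimodule of Proposition \ref{two_divisors} restricts along them to $\dHom_Z(q_1^*A,q_2^*B\otimes\L).$
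So the variety $V$ of that proposition, which has dimension $m+3,$ is as required.
\end{proof}

\subsection{Gluing of smooth projective schemes}

\begin{theorem}\label{main}
Let $X_1$ and $X_2$ be smooth projective schemes of dimensions $d_1$ and $d_2$ over a field of characteristic $0,$ and let $\E^{\cdot}$ be any perfect complex on $X_1\times X_2.$
Then $\prf X_1\glue{\E^{\cdot}}\prf X_2$ is quasi-equivalent to an admissible DG subcategory of $\prf V,$ where $V$ is a smooth projective rational variety of dimension $d_1+d_2+4.$
If $\E^{\cdot}$ is a vector bundle, then $V$ can be chosen of dimension $d_1+d_2+3.$
\end{theorem}
\begin{proof}
Multiplying components by projective spaces and pulling back $\E^{\cdot},$ we may assume that the $X_i$ have pure dimension. Put $W=X_1\times X_2.$

The support $D$ of a vector bundle on $W$ is a union of components. It is a smooth divisor in $D\times\PP^1,$ and the bundle is a nested sheaf on it.
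So the last assertion follows from Propositions \ref{cover} and \ref{correspondence}, with $T$ a point.

In general we represent $\E^{\cdot}$ by a bounded complex of vector bundles. A shift does not change the gluing, so we may assume that it lies in degrees $2,\dots,n.$
On a dense open subset the kernels of the differentials are subbundles, and they define rational sections of Grassmann bundles over $W.$
Choose a birational morphism $\mu:W'\to W$ from a smooth projective scheme on which these sections are regular.
We get subbundles $\K^j\subset\mu^*\E^j.$ They satisfy the conditions of Proposition \ref{fold} on a dense open subset, and hence everywhere.
So there is a nested sheaf $\G$ with support $W'\times T$ and $\Theta_{W'}(\G)\cong\mu^*\E^{\cdot}.$

By Proposition \ref{cover} we have $\G\cong f_*\L$ for an almost \'etale morphism $f:Z\to W'\times T.$
The composition $Z\to W\times T$ is also almost \'etale. Proposition \ref{correspondence} realizes the corresponding gluing
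of $\prf(X_1\times T)$ and $\prf X_2$ on a rational variety $V$ of dimension $d_1+d_2+4.$

Since $e|_T$ is exceptional, $A\mapsto A\boxtimes e|_T$ is a fully faithful functor from $\prf X_1$ to $\prf(X_1\times T).$
Using the projection formula and $\mu_*\cO_{W'}=\cO_W,$ we find
\begin{align*}
\dHom_Z\bigl(q_1^*(A\boxtimes e|_T),\;q_2^*B\otimes\L\bigr)
&\cong\dHom_{W'}\bigl(\mu^*\mathrm{pr}_1^*A,\;\mu^*\mathrm{pr}_2^*B\otimes\Theta_{W'}(\G)\bigr)\\
&\cong\dHom_W\bigl(\mathrm{pr}_1^*A,\;\mathrm{pr}_2^*B\otimes\E^{\cdot}\bigr).
\end{align*}
By Statement \ref{recognize} the gluing via $\E^{\cdot}$ is realized on $V.$
\end{proof}

\begin{corollary}\label{many}
Let $\dC$ be a proper pretriangulated DG category over a field of characteristic $0$ with a semi-orthogonal decomposition into geometric noncommutative schemes $\dN_1,\dots,\dN_n.$ Then
\[
\gdim\dC\le\gdim\dN_1+\dots+\gdim\dN_n+4(n-1).
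\]
\end{corollary}
\begin{proof}
By induction it is enough to treat $n=2.$ Realize $\dN_i$ on $X_i$ with $\dim X_i=\gdim\dN_i.$
It is shown in the proof of \cite[Th.~4.15]{O1} that $\dC$ then embeds into $\prf X_1\glue{\E^{\cdot}}\prf X_2$ for some perfect complex $\E^{\cdot}.$
Now apply Theorem \ref{main}.
\end{proof}

\subsection{Fields of any characteristic}

Without resolution of singularities we still obtain a bound that does not depend on the bimodule.

\begin{proposition}\label{charp}
Let $X_1, X_2$ be smooth irreducible projective schemes over an infinite field, and put $d=\dim X_1+\dim X_2.$
Then for every perfect complex $\E^{\cdot}$ the gluing $\prf X_1\glue{\E^{\cdot}}\prf X_2$ has geometric dimension at most $18d+41.$
\end{proposition}
\begin{proof}
Apply Proposition \ref{fold} to $W=X_1\times X_2$ and $\K^j=\ker\partial.$ Since $e$ is exceptional, our category embeds into the gluing
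of $\prf(X_1\times S)$ and $\prf X_2$ via the sheaf $\G.$ This sheaf has a locally free resolution of length $d+2$ on $W\times S.$

A complex of vector bundles in degrees $0,\dots,a$ is the direct image of a vector bundle on the product with $(\PP^1)^a.$
This follows by induction as in \cite[Prop.~4.6]{O1}: if $\F'$ represents the part in positive degrees, shifted by one,
then the first differential defines the required extension of the degree $0$ term by $\F'\boxtimes\cO(-2).$
So a shift of $\G$ is the direct image of a vector bundle $\F$ of some rank $r$ on $M=W\times S\times(\PP^1)^{d+2}.$ Put $m=\dim M=2d+4.$

Let $\PP$ be the bundle of rank one quotients of $\F,$ and take $\A$ sufficiently ample on $M.$ Intersect $r$ general divisors of the very ample system
$|(\cO_{\PP}(1)\otimes\A)\boxtimes\cO(1)|$ on $\PP\times\PP^1.$ The result $Z$ is smooth of dimension $m.$
The Koszul resolution shows that the direct image of $\L=\cO_{\PP}(1)|_Z$ on $M$ is $\F.$

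The construction and the proof in \cite[\S 4.3]{O1} use only that $Z$ is smooth and projective and that the direct image of $\L$ is the gluing kernel.
There $Z$ is embedded into products $P_1$ and $P_2$ of $X_1\times S$ and $X_2,$ respectively, with two projective spaces,
and $V$ is a blowup of any projective space containing $P_1\sqcup_ZP_2.$
By generic projection we can take the first projective spaces to be $\PP^{2m+1}.$ Then $\dim P_i\le h,$ where $h=9d+20.$
In a projective embedding of $P_1\sqcup_ZP_2$ the secant lines sweep out a set of dimension at most $2h+1,$ and the tangent spaces sweep out a set of dimension at most $2h.$
So this scheme embeds into $\PP^{2h+1},$ and $2h+1=18d+41.$
\end{proof}

\section{Lower bounds}\label{lower_bounds}

In this section $\kk$ has characteristic $0.$ For a set of objects $\mathcal S$ we write $\langle\mathcal S\rangle_{m+1}$ for the objects
obtained from $\mathcal S$ by finite sums, shifts, direct summands, and at most $m$ cones.
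The next lemma is essentially the argument of \cite{Ol2}.

\begin{lemma}\label{dense}
Let $V$ be a smooth projective scheme over an uncountable algebraically closed field.
Let $\Psi$ be an exact functor from perfect complexes on $V$ to perfect complexes on $\PP^n$ such that every object of the target is a direct summand of an object in the image.
Then $\dim V\ge n.$
\end{lemma}
\begin{proof}
Put $m=\dim V.$ By \cite[Th.~2]{Ol1} every perfect complex on $V$ lies in $\langle\cO(j),\,j\le0\rangle_{m+1},$ where $\cO(1)$ is ample.
Hence every perfect complex on $\PP^n$ lies in $\langle\Psi\cO(j),\,j\le0\rangle_{m+1}.$
There is a closed point $x$ at which the cohomology sheaves of these countably many complexes are all locally free.
Localizing at $x,$ we see that the residue field lies in $\langle\cO_x\rangle_{m+1}.$
Its projective dimension is $n,$ so $n\le m$ by the ghost lemma (see the proof of \cite[Prop.~7.17]{Ro}).
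\end{proof}

\begin{theorem}\label{lower}
Let $d_1,d_2\ge0,$ let $C$ be a smooth projective geometrically connected curve of genus at least $d_1+d_2+2,$ and put $X_i=C^{d_i}.$
Then there is a perfect complex $\E^{\cdot}$ on $X_1\times X_2$ such that
\[
\gdim\bigl(\prf X_1\glue{\E^{\cdot}}\prf X_2\bigr)\ge d_1+d_2+1.
\]
\end{theorem}
\begin{proof}
Put $n=d_1+d_2+1$ and choose a subspace $N\subset H^1(C,\cO)$ of dimension $n+1.$ Consider the triangular matrix algebras
\[
\Lambda(d)=\bigoplus_{0\le a\le b\le d}\textstyle\bigwedge^{b-a}N.
\]
By \cite{Be} the algebra $\Lambda(n)$ is the endomorphism algebra of the tilting bundle $\bigoplus\Omega^a(a)$ on $\PP^n.$
It is block triangular, with diagonal blocks $\Lambda_i=\Lambda(d_i)$ and an off-diagonal $\Lambda_2$--$\Lambda_1$-bimodule.
The algebras $\Lambda_i$ are directed, so this bimodule has a finite resolution $M$ by finitely generated projective bimodules.

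Let $R_i$ be the DG endomorphism algebra of $\bigoplus_{a=0}^{d_i}\cO_{X_i}[a].$
The \v{C}ech algebra of $\cO_C$ for a cover by two affine sets contains a quasi-isomorphic subalgebra $A=\kk\oplus H^1(C,\cO)[-1].$
By the K\"unneth formula we may therefore take for $R_i$ a graded matrix algebra over $A^{\otimes d_i}$ with zero differential.
A linear projection onto $N$ gives an algebra retraction of $A^{\otimes d_i}$ onto $(\kk\oplus N[-1])^{\otimes d_i}.$
The invariants of the symmetric group in the latter algebra form the truncated exterior algebra $\bigoplus_{l\le d_i}\bigwedge^lN[-l].$
Thus $\Lambda_i$ is a subalgebra of the degree $0$ part of $R_i.$
Projecting to degree $0,$ applying the retraction, and averaging over the symmetric group, we get a retraction of $\Lambda_i$-bimodules $r_i:R_i\to\Lambda_i.$

Put $M'=R_2\otimes_{\Lambda_2}M\otimes_{\Lambda_1}R_1$ and consider the inclusion of DG algebras
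\[
\Lambda=\begin{pmatrix}\Lambda_1&0\\ M&\Lambda_2\end{pmatrix}\subset R=\begin{pmatrix}R_1&0\\ M'&R_2\end{pmatrix}.
\]
The DG algebra $\Lambda$ is quasi-isomorphic to $\Lambda(n).$
The maps $r_1,$ $r_2\otimes1\otimes r_1,$ and $r_2$ define a retraction of DG $\Lambda$-bimodules $R\to\Lambda.$

The bimodule $M'$ is perfect. Its extension along the full embeddings $\prf R_i\subset\prf X_i$ is a perfect bimodule that restricts back to $M'.$
Let $\E^{\cdot}$ be the corresponding complex on $X_1\times X_2.$
Then the gluing via $\E^{\cdot}$ contains an object with DG endomorphism algebra quasi-isomorphic to $R.$

Suppose that this gluing is realized on $V.$ We get an object $G\in\prf V$ with $\dHom(G,G)\simeq R.$
This property is preserved by field extensions, so we may assume that $\kk$ is uncountable and algebraically closed.
The functor $\Psi=\dHom(G,-)$ takes values in DG $\Lambda$-modules with finite dimensional cohomology, and these form the category $\prf\Lambda\simeq\prf\PP^n.$
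For $K\in\prf\Lambda$ we have $\Psi(K\otimes_{\Lambda}G)\cong K\otimes_{\Lambda}R,$ and this module contains $K$ as a direct summand.
Lemma \ref{dense} gives $\dim V\ge n.$
\end{proof}

Let $g(d_1,d_2)$ be the largest geometric dimension of a gluing $\prf X_1\glue{\E^{\cdot}}\prf X_2$ with $\dim X_i=d_i.$

\begin{corollary}
Over a field of characteristic $0$ we have, for all $d_1,d_2\ge0,$
\[
d_1+d_2+1\le g(d_1,d_2)\le d_1+d_2+4.
\]
Moreover, there is a gluing of zero-dimensional schemes via a vector bundle whose geometric dimension is exactly $3.$
\end{corollary}
\begin{proof}
The inequalities are Theorems \ref{main} and \ref{lower}. Let $X_1$ and $X_2$ consist of two $\kk$-points each,
and let $\E$ have rank $1$ at three points of $X_1\times X_2$ and rank $0$ at the fourth.
The gluing is the derived category of a quiver of type $A_4.$ Over $\overline{\kk}$ it has no realization on a smooth projective surface \cite[Prop.~4.2]{BR}.
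It has none in smaller dimension either, since we can multiply by a projective space.
\end{proof}

\begin{question}
Does dimension $d_1+d_2+3$ suffice in Theorem \ref{main} for every perfect complex?
\end{question}

\end{document}
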